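# A short proof of consistency and asymptotic normality for the nugget in Gaussian spatial process models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Matérn process observed with white noise on a bounded region has a nugget and a microergodic parameter. Tang, Zhang and Banerjee showed, under two assumptions on the eigenvalues of the correlation matrix, that the maximum likelihood estimators of these parameters are strongly consistent and asymptotically normal. We give a short, self-contained proof. The likelihood equations are linear in the estimation error, with random weights that are always monotone, so one summation by parts controls them. One Cauchy–Schwarz inequality for plane waves replaces both the theory of equivalent Gaussian measures and the bounds on individual eigenvalues. A separate argument removes the two assumptions and evaluates the limiting variance.

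## 1. Introduction

A de-trended spatial outcome on a bounded set $S\subset\mathbb R^d$ is commonly written as
$$y(s)=w(s)+\epsilon(s),\qquad s\in S.$$
Here $w$ is a centred stationary Gaussian process, and $\epsilon$ is independent Gaussian white noise whose variance $\tau^2$ is the nugget. We take $w$ to be Matérn with partial sill $\sigma^2$, decay $\phi$ and known smoothness $\nu$, and we let the number $n$ of sites grow while $S$ stays fixed.

Zhang (2004) found that for $d\le3$ the parameters $\sigma^2$ and $\phi$ can be learned only through the microergodic parameter $\kappa=\sigma^2\phi^{2\nu}$. Without a nugget, Du et al. (2009) and Kaufman and Shaby (2013) obtained the limit law of its maximum likelihood estimator. With a nugget, Chen et al. (2000) settled the case $d=1$, $\nu=1/2$. Tang, Zhang and Banerjee (2021), henceforth TZB, treated general $\nu$ and higher dimensions, with $\phi$ held at an arbitrary value. Their main result consists of strong consistency (their Theorem 2.4) and asymptotic normality at the rates $n^{1/2}$ for $\tau^2$ and $n^{1/(2+4\nu/d)}$ for $\kappa$ (their Theorem 2.5).

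Recently, Qaqish et al. (2026a) studied the squared exponential kernel with a nugget, and Simas and Wallin (2026) studied noiseless grids with unknown smoothness. According to Castruccio (2026, Section 1), Qaqish et al. (2026b) prove asymptotic normality for the noisy Matérn model with $\phi$ estimated as well. We know that work only from this description. We therefore cannot compare proofs with it, and we claim no priority for the extensions below.

Our contribution is a simpler proof of the theorem of TZB. Their argument has three stages:

1. It changes to an equivalent Gaussian measure, using Zhang (2004) and Stein (1999).
2. It bounds every eigenvalue of the correlation matrix by kernel approximation theory (Santin and Schaback, 2016; Belkin, 2018).
3. It applies limit theorems for weighted sums (Etemadi, 2006) to the likelihood equations. The weights contain the estimator, so this stage needs control that is uniform in the parameter.

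We replace the first two stages by a single inequality. The uniformity in the third comes from the monotonicity of the weights, with no covering argument and no Taylor expansion of the likelihood. None of the results just cited is used.

The individual devices have precedents. The linear form of the likelihood equations goes back to Anderson (1973), and monotone weights underlie the theory of ordered smoothers (Kneip, 1994). Windowed plane waves are used by Avron et al. (2017) to bound ridge leverage functions, and a similar device appears in the equivalence theory of Skorokhod and Yadrenko (1973). Monotonicity of the spectral density in $\phi$ at fixed $\kappa$ was exploited by Kaufman and Shaby (2013).

The only fact we need about the Matérn covariogram is its spectral representation,
$$K_w(x)=\int_{\mathbb R^d}e^{\mathrm i\omega\cdot x}\frac{C_{\nu,d}\,\kappa}{(\phi^2+\|\omega\|^2)^{\nu+d/2}}\,d\omega,\qquad C_{\nu,d}=\frac{\Gamma(\nu+d/2)}{\pi^{d/2}\Gamma(\nu)}.\tag{1}$$

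Section 2.1 contains the whole proof of the theorem of TZB. Section 2.2 is a supplement showing that their eigenvalue assumptions can be dropped. Section 3 concludes.

## 2. Asymptotic theory for estimation

### 2.1. Parameter estimation

Let $y\in\mathbb R^n$ hold the observations at distinct sites $\chi_n=\{s_1,\dots,s_n\}\subset S$. The designs need not be nested. Let $P_0$ be the law of the process under the true values $(\tau_0^2,\sigma_0^2,\phi_0)$, and put $\kappa_0=\sigma_0^2\phi_0^{2\nu}$.

Fix any $\phi_1>0$ and set $\sigma_1^2=\kappa_0/\phi_1^{2\nu}$. Let $P_1$ be the law under $(\tau_0^2,\sigma_1^2,\phi_1)$. We work under $P_0$ throughout, since $P_1$ is the special case $\phi_0=\phi_1$.

Let $R$ be the Matérn correlation matrix of $\chi_n$ with decay $\phi_1$. The estimator $(\hat\tau_n^2,\hat\sigma_n^2)$ minimises
$$\ell(\tau^2,\sigma^2)=\log\det(\tau^2I+\sigma^2R)+y^\top(\tau^2I+\sigma^2R)^{-1}y$$
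over $D=D_\tau\times D_\sigma$, a product of compact intervals in $(0,\infty)$.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $R$, with orthonormal eigenvectors $u_1,\dots,u_n$. Define
$$a_i=\frac1{\tau_0^2+\sigma_1^2\lambda_i},\qquad b_i=\lambda_ia_i,\qquad J_a=\sum_ia_i^2,\qquad J_b=\sum_ib_i^2.$$
Then $\tau_0^2a_i+\sigma_1^2b_i=1$. In particular $a_i$ and $b_i$ are bounded, and $b_i$ is nonincreasing in $i$.

Put $Z_i=\sqrt{a_i}\,u_i^\top y$ and $\xi_i=Z_i^2-1$. The vector $Z$ is $\mathcal N(0,\Sigma)$ for some $\Sigma$. We measure the effect of misspecifying $\phi$ by
$$\beta=|\operatorname{tr}(\Sigma-I)|,$$
which vanishes when $\phi_0=\phi_1$. Finally, let
$$\gamma=\frac d{2\nu+d},\qquad m=n^\gamma,\qquad\text{so that}\quad\sqrt m=n^{1/(2+4\nu/d)}.$$
The letters $c,C$ denote positive constants that do not depend on $n$, on $i$, or on the point of $D$.

#### 2.1.1. Eigenvalue sums

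**Lemma 1.** *For any sites in $S$:*

1. *$\sum_ib_i\le Cm$.*
2. *$\Sigma-I$ is positive or negative semidefinite, $\|\Sigma\|\le C$, and $\beta\le Cm^{1-q/d}$ with $q=\min(2,3d/5)$.*

*In particular $\beta=o(m)$ for every $d$, and $\beta=o(\sqrt m)$ for $d\le3$.*

*Proof.* Let $e_\omega=(e^{\mathrm i\omega\cdot s_k})_{k\le n}$. By (1), the covariance matrix of $y$ under $P_j$ is
$$V_j=\tau_0^2I+\int f_j(\omega)\,e_\omega e_\omega^*\,d\omega,\qquad f_j(\omega)=\frac{C_{\nu,d}\,\kappa_0}{(\phi_j^2+\|\omega\|^2)^{\nu+d/2}},\qquad j=0,1.$$

Choose a smooth compactly supported $\psi$ equal to $1$ on $S$, and write $\psi(s)=\int p(\eta)e^{\mathrm i\eta\cdot s}d\eta$ with $p$ rapidly decreasing. Then $e_\omega=\int p(\eta)e_{\omega+\eta}\,d\eta$. For $v\in\mathbb C^n$, the Cauchy–Schwarz inequality gives both $|v^*e_\omega|^2\le n\|v\|^2$ and
$$|v^*e_\omega|^2\le H(\omega)\int f_1(\eta)|v^*e_\eta|^2d\eta,\qquad H(\omega)=\int\frac{|p(\eta)|^2}{f_1(\omega+\eta)}\,d\eta.$$
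Hence $v^*V_1v\ge\{\tau_0^2/n+1/H(\omega)\}|v^*e_\omega|^2$. The choice $v=V_1^{-1}e_\omega$ yields
$$e_\omega^*V_1^{-1}e_\omega\le\{\tau_0^2/n+1/H(\omega)\}^{-1}.\tag{2}$$

Since $f_1(\omega)/f_1(\omega+\eta)\le C(1+\|\eta\|)^{2\nu+d}$, we have $f_1H\le C$. Thus (2) gives $f_1(\omega)\,e_\omega^*V_1^{-1}e_\omega\le C\min(1,n\|\omega\|^{-2\nu-d})$. Substituting $\omega=m^{1/d}\zeta$, we get for each fixed $k\in[0,d)$
$$\int\|\omega\|^{-k}f_1(\omega)\,e_\omega^*V_1^{-1}e_\omega\,d\omega\le Cm^{1-k/d}.\tag{3}$$
For $k=0$ the left side is $\operatorname{tr}(V_1^{-1}\sigma_1^2R)=\sigma_1^2\sum_ib_i$. This proves part 1.

The matrix $\Sigma$ is orthogonally similar to $V_1^{-1/2}V_0V_1^{-1/2}$. The difference $f_0-f_1$ has constant sign, so $\Sigma-I$ is semidefinite. Also $|f_0-f_1|\le Cf_1/(1+\|\omega\|^2)$. This gives $\|\Sigma\|\le C$, and, as $q\le2$,
$$\beta=\int|f_0-f_1|\,e_\omega^*V_1^{-1}e_\omega\,d\omega\le C\int\|\omega\|^{-q}f_1\,e_\omega^*V_1^{-1}e_\omega\,d\omega.$$
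Now apply (3) with $k=q$. ∎

The two eigenvalue assumptions of TZB are the following.

**Assumption 1.** The minimal distance between sites is of order $n^{-1/d}$, and $\lambda_i\ge c\,n\,i^{-1/\gamma}$ for all $i\le n$.

**Assumption 2.** The number $n$ is a $d$th power, $\chi_n=[0,1)^d\cap n^{-1/d}\mathbb Z^d$, and $\lambda_i/(n\,i^{-1/\gamma})\to A>0$ as $n,i\to\infty$.

We use them only in the next lemma, and only for $i=O(m)$.

**Lemma 2.**

1. *For any sites, $\sum_ia_ib_i\le Cm$, $J_b\le Cm$, and $n^{-1}\sum_ia_i^k\to\tau_0^{-2k}$ for each integer $k\ge1$.*
2. *Under Assumption 1, $\liminf J_b/m>0$.*
3. *Under Assumption 2, $J_b/m$ tends to a positive limit $c_3$.*

*Proof.* Part 1 follows from $\sum_ib_i\le Cm=o(n)$ and $0\le1-(\tau_0^2a_i)^k\le k\sigma_1^2b_i$.

Under Assumption 1, $\lambda_i\ge c$ for $i\le m$, so these $b_i$ are bounded away from zero. This proves part 2.

For part 3, set $b_i=0$ for $i>n$, so that $J_b/m=\int_0^\infty b_{\lceil tm\rceil}^2\,dt$. Monotonicity gives $ib_i\le\sum_jb_j\le Cm$, so the integrand is at most $C\min(1,t^{-2})$. By Assumption 2, $\lambda_{\lceil tm\rceil}\to At^{-1/\gamma}$ for each $t>0$. Dominated convergence gives
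$$c_3=\int_0^\infty\big(\sigma_1^2+\tau_0^2t^{1/\gamma}/A\big)^{-2}dt.\qquad∎\tag{4}$$

#### 2.1.2. Consistency of the maximum likelihood estimator

The data will enter our bounds only through
$$M_a=\max_{k\le n}\Big|\sum_{i\le k}a_i\xi_i\Big|,\qquad M_b=\max_{k\le n}\Big|\sum_{i\le k}b_i\xi_i\Big|.$$

**Lemma 3.** *For every nonrandom $h\in\mathbb R^n$ with $\|h\|_\infty$ below a fixed positive constant,*
$$\Big|\log\mathbb E\exp\Big(\sum_ih_i\xi_i\Big)-\sum_ih_i^2\Big|\le C\|h\|_\infty\Big(\beta+\sum_ih_i^2\Big).\tag{5}$$
*Consequently, almost surely,*
$$M_a=O(\sqrt n\log n+\beta),\qquad M_b=O(\sqrt m\log n+\beta).\tag{6}$$

*Proof.* Let $G=\operatorname{diag}(h)$, and let $\mu_j$ be the eigenvalues of $\Sigma^{1/2}G\Sigma^{1/2}$. Then $|\mu_j|\le C\|h\|_\infty\le1/4$, and
$$\log\mathbb E\,e^{Z^\top GZ}=-\tfrac12\sum_j\log(1-2\mu_j)=\sum_j\mu_j+\{1+O(\|h\|_\infty)\}\sum_j\mu_j^2.$$
Because $\Sigma-I$ is semidefinite, $|\operatorname{tr}\{B(\Sigma-I)\}|\le\|B\|\beta$ for any matrix $B$. Replacing each $\Sigma$ by $I$ in turn, we find
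$$\sum_j\mu_j=\operatorname{tr}(G\Sigma)=\sum_ih_i+O(\|h\|_\infty\beta),\qquad\sum_j\mu_j^2=\operatorname{tr}(G\Sigma G\Sigma)=\sum_ih_i^2+O(\|h\|_\infty^2\beta).$$
This proves (5).

Now take $h_i=\pm b_i1_{\{i\le k\}}/\sqrt m$, for which $\sum_ih_i^2\le C$. For large $n$, (5) and Markov's inequality give
$$P_0\Big\{\pm\sum_{i\le k}b_i\xi_i>\sqrt m\,(3\log n+C)+C\beta\Big\}\le n^{-3}.$$
Sum over the two signs and over $k\le n$, and apply the Borel–Cantelli lemma. This bounds $M_b$. For $M_a$, use $a_i/\sqrt n$ in place of $b_i/\sqrt m$. ∎

The next lemma is the key step. It is deterministic, so it may be applied at the estimator itself.

**Lemma 4.** *At any point of $D$, write $x=\tau^2-\tau_0^2$, $z=\sigma^2-\sigma_1^2$ and $\delta=|x|+|z|$. There are weights $r_i\in[c,C]$ with $|r_i-1|\le C\delta$ such that*
$$\frac{\partial\ell}{\partial\tau^2}=\sum_ir_ia_i(xa_i+zb_i-\xi_i),\qquad\frac{\partial\ell}{\partial\sigma^2}=\sum_ir_ib_i(xa_i+zb_i-\xi_i),\tag{7}$$
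$$\Big|\sum_i(r_i-1)a_i\xi_i\Big|\le C\delta M_a,\qquad\Big|\sum_i(r_i-1)b_i\xi_i\Big|\le C\delta M_b.\tag{8}$$

*Proof.* Put $g_i=a_i(\tau^2+\sigma^2\lambda_i)=1+xa_i+zb_i$. Up to an additive constant, $\ell=\sum_i(\log g_i+Z_i^2/g_i)$. Differentiation gives (7) with $r_i=g_i^{-2}$.

Next observe that
$$g_i=(1-\sigma_1^2b_i)\frac{\tau^2}{\tau_0^2}+\sigma_1^2b_i\,\frac{\sigma^2}{\sigma_1^2}.$$
This is a convex combination of two fixed numbers, with a coefficient that is monotone in $i$. So $r_i\in[c,C]$, $|r_i-1|\le C\delta$, and *$r_i$ is monotone in $i$*.

With $T_k=\sum_{i\le k}a_i\xi_i$, summation by parts gives
$$\Big|\sum_i(r_i-1)a_i\xi_i\Big|=\Big|(r_n-1)T_n+\sum_{k<n}(r_k-r_{k+1})T_k\Big|\le\big(|r_n-1|+|r_1-r_n|\big)M_a\le C\delta M_a.$$
The second bound in (8) is proved in the same way. ∎

**Theorem 2.1.** *Let $d\ge1$ and $\tau_0^2\in D_\tau$. For any sites in $S$, $\hat\tau_n^2\to\tau_0^2$ almost surely under $P_0$.*

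*Suppose also that $\sigma_1^2\in D_\sigma$ and $\liminf J_b/m>0$; the latter holds under Assumption 1. Then $\hat\sigma_n^2\phi_1^{2\nu}\to\kappa_0$ almost surely under $P_0$.*

The condition $\sigma_1^2\in D_\sigma$ is implicit in TZB. It is necessary, because $\hat\sigma_n^2\in D_\sigma$.

*Proof.* From now on, $x,z,\delta$ and $r_i$ are evaluated at the estimator. Moving $\hat\tau_n^2$ towards $\tau_0^2$ keeps us in $D$ and cannot decrease $\ell$, so $x\,\partial\ell/\partial\tau^2\le0$. By (7),
$$|x|\sum_ir_ia_i^2\le\Big|\sum_ir_ia_i\xi_i\Big|+|z|\sum_ir_ia_ib_i.$$
Since $\delta$ is bounded, (8) and Lemma 2(1) give, for large $n$,
$$|x|\le C(M_a+m|z|)/n.\tag{9}$$
Here $z$ is bounded and $m=o(n)$, and $M_a=o(n)$ almost surely by (6). Hence $x\to0$ almost surely.

Under the further hypotheses, $z\,\partial\ell/\partial\sigma^2\le0$ and $J_b\ge cm$ for large $n$. The same argument gives
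$$|z|\le C(M_b/m+|x|).\tag{10}$$
By (6) and $\beta=o(m)$, the right side tends to zero almost surely. Finally, $\hat\sigma_n^2\phi_1^{2\nu}-\kappa_0=\phi_1^{2\nu}z$. ∎

#### 2.1.3. Asymptotic normality of the maximum likelihood estimator

**Theorem 2.2.** *Let $(\tau_0^2,\sigma_1^2)$ be interior to $D$, and let $\liminf J_b/m>0$. Under $P_1$ for every $d$, and also under $P_0$ for $d\le3$,*
$$\Big(\sqrt{J_a}\,(\hat\tau_n^2-\tau_0^2),\ \sqrt{J_b}\,(\hat\sigma_n^2-\sigma_1^2)\Big)\xrightarrow{(d)}\mathcal N(0,2I_2).\tag{11}$$
*Moreover, $n^{-1}\sum_ia_i^2\to c_1=\tau_0^{-4}$ and $n^{-1}\sum_ia_i^4\to c_2=\tau_0^{-8}$. If $J_b/m\to c_3>0$, as it does under Assumption 2, then*
$$\sqrt n\,(\hat\tau_n^2-\tau_0^2)\xrightarrow{(d)}\mathcal N(0,2\tau_0^4c_2/c_1^2)=\mathcal N(0,2\tau_0^4),$$
$$n^{1/(2+4\nu/d)}\big(\hat\sigma_n^2\phi_1^{2\nu}-\kappa_0\big)\xrightarrow{(d)}\mathcal N(0,2\phi_1^{4\nu}/c_3).$$

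The interior condition is also implicit in TZB. On the boundary, one of the errors has a fixed sign and cannot have such a limit.

*Proof.* In both cases $\beta=o(\sqrt m)$. So, almost surely, $M_a=O(\sqrt n\log n)$ and $M_b=O(\sqrt m\log n)$.

Insert (9) into (10), and absorb the term $C(m/n)|z|$ into the left side. Then return to (9). Almost surely,
$$z=O(m^{-1/2}\log n),\qquad x=O(n^{-1/2}\log n),\qquad\delta=O(m^{-1/2}\log n).$$

The estimator is therefore eventually interior, and both derivatives in (7) vanish. Write $r_i=1+(r_i-1)$ there, and use (8) and Lemma 2(1). Almost surely,
$$xJ_a-\sum_ia_i\xi_i=O\big(\delta n|x|+m|z|+\delta M_a\big)=o(\sqrt n),$$
$$zJ_b-\sum_ib_i\xi_i=O\big(\delta m|z|+m|x|+\delta M_b\big)=o(\sqrt m).$$
The last equalities hold because $m$ and $n/m$ are positive powers of $n$. Thus the vector in (11) differs by $o(1)$ from
$$\Big(J_a^{-1/2}\sum_ia_i\xi_i,\ J_b^{-1/2}\sum_ib_i\xi_i\Big).$$

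Fix real $t_1,t_2$ and put $h_i=t_1a_i/\sqrt{J_a}+t_2b_i/\sqrt{J_b}$. Then $\|h\|_\infty=O(m^{-1/2})$ and $\sum_ih_i^2=t_1^2+t_2^2+O(\sqrt{m/n})$. By (5), the moment generating function of the last vector tends to $\exp(t_1^2+t_2^2)$, which is that of $\mathcal N(0,2I_2)$. This proves (11). The remaining claims follow from Lemma 2. ∎

Theorems 2.1 and 2.2 contain Theorems 2.4 and 2.5 of TZB, so their main result is now proved.

### 2.2. Removing the eigenvalue assumptions

The assumptions served only to describe $J_b$, and this can be done directly. Part 1 below compares $R$ with a simpler kernel matrix, as in Schaback (1995). The lower bound in part 2 is an inequality of the type used by Berezin (1972). Sabel and Schmidt-Hieber (2014) give related information formulas for time series.

**Theorem 2.3.**

1. *If the sites are at least $cn^{-1/d}$ apart, then $\liminf J_b/m>0$.*
2. *On the grid $[0,1)^d\cap n^{-1/d}\mathbb Z^d$, we have $J_b/m\to c_3=(1-\gamma)N(\tau_0^2)/\sigma_1^4$, where*
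$$N(t)=\frac{\pi^{d/2}}{(2\pi)^d\,\Gamma(1+d/2)}\,\frac{\pi\gamma}{\sin\pi\gamma}\Big(\frac\Lambda t\Big)^\gamma,\qquad\Lambda=(2\pi)^dC_{\nu,d}\,\kappa_0.$$

*Proof.* Put $L=m^{1/d}\ge1$, so that $L^{2\nu+d}=n$.

*Part 1.* We have $f_1(\omega)\ge cn^{-1}\exp\{-\|\omega\|^2/(4L^2)\}$. Taking Fourier transforms shows that $R\succeq B\succeq0$, where
$$B_{jk}=c\,(m/n)\exp(-L^2\|s_j-s_k\|^2).$$

Tile $\mathbb R^d$ by cubes of side $1/L$. By separation, each cube contains at most $Cn/m$ sites. So the row sums of $B$ are bounded, and its eigenvalues $\mu_1\ge\dots\ge\mu_n$ lie in $[0,C]$. Since $\lambda_i\ge\mu_i$, it follows that $b_i\ge c\mu_i$.

At most $Cm$ cubes meet $S$. By the Cauchy–Schwarz inequality, at least $cn^2/m$ ordered pairs of sites share a cube, and $B_{jk}\ge cm/n$ for each such pair. Hence
$$J_b\ge c\sum_i\mu_i^2=c\sum_{j,k}B_{jk}^2\ge cm.$$

*Part 2.* We may take $S=[0,1]^d$. For $t>0$, let $F(v)=v/(t+v)$ and $N_n(t)=m^{-1}\sum_iF(\sigma_1^2\lambda_i)$. We first show that
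$$N_n(t)\to(2\pi)^{-d}\int\frac{d\zeta}{1+t\|\zeta\|^{2\nu+d}/\Lambda}=N(t).\tag{12}$$
The equality follows from polar coordinates and $\int_0^\infty(1+v^{1/\gamma})^{-1}dv=\pi\gamma/\sin\pi\gamma$. Note that $(2\pi)^dnf_1(L\zeta)\to\Lambda\|\zeta\|^{-2\nu-d}$ for $\zeta\ne0$.

For the upper bound, (2) with $t$ in place of $\tau_0^2$ gives
$$N_n(t)\le\int\Big\{\frac t{nf_1(L\zeta)}+\frac1{(f_1H)(L\zeta)}\Big\}^{-1}d\zeta.$$
By dominated convergence and Plancherel's formula, $(f_1H)(\omega)\to\int|p|^2=(2\pi)^{-d}\int|\psi|^2$ as $\|\omega\|\to\infty$. The integrand above is at most $C\min(1,\|\zeta\|^{-2\nu-d})$. Let $n\to\infty$, and then let $\int|\psi|^2$ decrease to $1$. This gives $\limsup N_n(t)\le N(t)$.

For the lower bound, let $Q=[-\pi n^{1/d},\pi n^{1/d}]^d$. On the grid, $\int_Qe_\omega e_\omega^*\,d\omega=(2\pi)^dnI$. Therefore
$$\rho_i(d\omega)=\frac{|u_i^*e_\omega|^2}{(2\pi)^dn}\,d\omega$$
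is a probability measure on $Q$. Moreover, $\sum_i\rho_i(d\omega)=(2\pi)^{-d}d\omega$ and $\sigma_1^2\lambda_i\ge\int_Q(2\pi)^dnf_1\,d\rho_i$. As $F$ is increasing and concave, Jensen's inequality gives
$$N_n(t)\ge(2\pi)^{-d}\int_{Q/L}F\{(2\pi)^dnf_1(L\zeta)\}\,d\zeta.$$
The cubes $Q/L$ increase to $\mathbb R^d$, so Fatou's lemma completes the proof of (12).

Each $N_n$ is convex and $N$ is differentiable, so (12) implies $N_n'\to N'$. At $t=\tau_0^2$,
$$\sigma_1^4J_b/m=N_n(t)+tN_n'(t)\to(1-\gamma)N(t).\qquad∎$$

The limiting variance for $\kappa$ on the grid is thus $2\kappa_0^2/\{(1-\gamma)N(\tau_0^2)\}$, whatever the value of $\phi_1$. For $d=1$ and $\nu=1/2$ it equals $4\sqrt2\,\tau_0\kappa_0^{3/2}$, in agreement with Chen et al. (2000).

**Remark.** Assumption 2 can fail if $i$ is allowed to be of order $n$. Take $d=1$ and $\nu=1/2$. Comparing (4) with Theorem 2.3 forces $A=2\phi_1/\pi^2$. On the other hand, $R^{-1}$ is tridiagonal with absolute row sums at most $\coth\{\phi_1/(2n)\}$, so $\liminf n\lambda_n\ge\phi_1/2>A$. By Theorem 2.3, the limit laws hold regardless.

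## 3. Discussion

Three facts drive the proof: the trace bound (3), the monotonicity of the weights in (7), and the moment generating function of a Gaussian quadratic form. The estimator enters only through first-order conditions. The conclusions therefore also cover every local minimiser and every stationary point of $\ell$ in $D$.

The argument gives somewhat more than the original statement. The nugget is consistently estimated from arbitrary sites. Consistency holds in every dimension, and for $d\le3$ the joint normal limit holds under the true law $P_0$. For separated sites, no eigenvalue assumption is needed.

Holding $\phi$ fixed is essential to the method, because it makes all candidate covariance matrices diagonal in one basis. We have not treated joint estimation of $\phi$ or covariance tapering.
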